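\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Bilipschitz Classification of Homogeneous Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for bilipschitz embedding and for bilipschitz equivalence in a class of homogeneous fractals which we call arithmetic. It contains all strongly separated Moran sets, all dust-like self-similar sets with commensurable ratios, and all finite products of these. In this class, two sets which embed into each other are equivalent. For arbitrary uniformly disconnected homogeneous sets with the same growth, we show that quasi-Lipschitz equivalence can be achieved with logarithmic distortion, and we find the optimal power of the logarithm.
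\end{abstract}
\maketitle

\section{Introduction}

Mattila and Saaranen \cite{MS} proved that a uniformly disconnected Ahlfors--David $s$-regular set admits a bilipschitz embedding into every $t$-regular set with $t>s$. For $t=s$ size no longer decides the matter: Falconer and Marsh \cite{FM} found self-similar Cantor sets of equal dimension which are not bilipschitz equivalent. L\"u, Lou, Wen and Xi \cite{LLWX} carried the first theorem over to the following sets, whose rate of growth may change with the scale. We write $|\cdot|$ for the diameter.

\begin{definition}\label{D:hom}
A compact metric space $A$ with $|A|>0$ is \textbf{homogeneous} if it carries a Borel probability measure $\mu$ such that, for some constants $\lambda\geq1$ and $0<\rho<1<\delta_1\leq\delta_2$,
\[
\mu(B(x,r))\leq\lambda\mu(B(y,r)),\qquad
\delta_1\leq\frac{\mu(B(x,r))}{\mu(B(x,\rho r))}\leq\delta_2
\]
whenever $x,y\in A$ and $0<r\leq|A|$.
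\end{definition}

A \emph{tower} on $A$ is a sequence of finite partitions $\PP_0=\{A\},\PP_1,\PP_2,\dots$, each refining the previous one, such that for some constant $C$
\[
|Q|\leq C2^{-k}\ \text{ for }Q\in\PP_k,\qquad \dd(Q,Q')\geq C^{-1}2^{-k}\ \text{ for distinct }Q,Q'\in\PP_k.
\]
The members of $\PP_k$ are the \emph{cells of level $k$}. A tower exists exactly when $A$ is uniformly disconnected in the sense of \cite{DS}; one can take the $2^{-k}$-chain components.

Throughout the paper, $A$ and $B$ are uniformly disconnected homogeneous sets, with measures $\mu$ and $\nu$ and with fixed towers. We denote by $\mu_k$ and $\nu_k$ the largest measures of their cells of level $k$. We write $A\hookrightarrow B$ for bilipschitz embeddability and $A\simeq B$ for bilipschitz equivalence. Consider the growth condition
\begin{equation}\label{growth}
\frac{\nu_{k+n}}{\nu_k}\leq C\,2^{-\varepsilon n}\,\frac{\mu_{k+n}}{\mu_k}\qquad\text{for all }k,n\geq0.
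\end{equation}
In this notation, \eqref{growth} with $\varepsilon=0$ is necessary for $A\hookrightarrow B$ \cite[Lemma 1]{LLWX}, and \eqref{growth} with some $\varepsilon>0$ is sufficient \cite[Theorem 2]{LLWX}. Moreover, $A$ and $B$ are quasi-Lipschitz equivalent if and only if $\log\mu_k/\log\nu_k\to1$ \cite[Theorem 3]{LLWX}. Three questions remain.

\begin{itemize}
\item Exactly when is there a \textbf{bilipschitz embedding}? Between the two growth conditions lie all pairs whose growth rates agree over long ranges of scales.
\item Exactly when are two sets \textbf{bilipschitz equivalent}? This was asked in \cite{LLWX}, where it was then replaced by the quasi-Lipschitz question.
\item How close to bilipschitz can a \textbf{quasi-Lipschitz equivalence} be made?
\end{itemize}

We answer the first two questions for a class containing the strongly separated Moran sets, and the third for all pairs with $\mu_k\asymp\nu_k$.

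\subsection{Arithmetic sets}

Let $M_k(A)$ be the additive subgroup of $\R$ generated by the measures of the cells of level $k$. These groups increase with $k$. We call a family of real numbers \emph{finite-valued} if it takes only finitely many values.

\begin{definition}\label{D:ar}
The set $A$, with its measure and tower, is \textbf{arithmetic} if:
\begin{enumerate}
\item[(A1)] the family $\mu(Q)/\mu_k$, where $k\geq0$ and $Q\in\PP_k$, is finite-valued;
\item[(A2)] there is $\ell$ such that, for every $k$ and every $Q\in\PP_k$, the measures of the cells of level $k+\ell$ inside $Q$ generate a group containing $M_k(A)$.
\end{enumerate}
\end{definition}

No self-similarity is assumed. Cells of equal measure may be subdivided in different ways, and the Hausdorff and packing dimensions may differ.

We recall the Moran sets. Start from a compact set $J\subset\R^d$ with nonempty interior. Inside each basic set $J_\sigma$ of order $j-1$, place $n_j\geq2$ similar copies $J_{\sigma i}$ of ratio $c_j$ with disjoint interiors, where $\inf_jc_j>0$. The limit set is homogeneous for the measure which gives all words of the same length equal mass \cite[Proposition 2]{LLWX}. It is \emph{strongly separated} if $\dd(J_{\sigma i},J_{\sigma i'})/|J_\sigma|$ is bounded below for $i\neq i'$. A self-similar set is \emph{dust-like} if it satisfies the strong separation condition. Its ratios are \emph{commensurable} if they are integer powers of one number.

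\begin{proposition}\label{P:ex}
Strongly separated Moran sets and dust-like self-similar sets with commensurable ratios are arithmetic. Finite products and bilipschitz images of arithmetic sets are arithmetic. Every uniformly disconnected Moran set satisfies \textup{(A1)}.
\end{proposition}

\subsection{Embedding theorem}

For $\kappa>0$ and integers $k,L\geq0$, consider the inclusions
\begin{equation}\label{match}
\kappa M_k(A)\subset M_{k+L}(B),\qquad M_k(B)\subset\kappa M_{k+L}(A).
\end{equation}

\begin{theorem}\label{T:emb}
Let $A$ and $B$ be arithmetic. Then $A\hookrightarrow B$ if and only if there are an integer $L\geq1$ and numbers $1\geq\kappa_0\geq\kappa_1\geq\cdots>0$ such that:
\begin{enumerate}
\item[(i)] the sequence $\kappa_k\mu_k/\nu_k$ is finite-valued;
\item[(ii)] whenever $\kappa_k=\kappa_{k+L}$, the inclusions \eqref{match} hold with $\kappa=\kappa_k$.
\end{enumerate}
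\end{theorem}

\begin{remark}
The number $\kappa_k$ is the amount of $B$ available per unit mass of $A$ at level $k$. It can only decrease, and it can stay constant only while the groups match. Under \eqref{growth} with $\varepsilon>0$, one can let it drop at bounded intervals, and \textup{(ii)} is then vacuous.
\end{remark}

Self-similar sets with non-commensurable ratios are not arithmetic. They can still be compared completely with arithmetic sets.

\begin{theorem}\label{T:non}
Suppose that one of $A,B$ is a dust-like self-similar set with non-commensurable ratios and that the other satisfies \textup{(A1)}. Then $A\hookrightarrow B$ if and only if \eqref{growth} holds for some $\varepsilon>0$.
\end{theorem}

Theorems \ref{T:emb} and \ref{T:non} determine which dust-like self-similar sets embed into a given strongly separated Moran set, and which ones contain a bilipschitz copy of it.

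\subsection{Equivalence theorem}

We call $\kappa>0$ a \emph{matching constant} for $(A,B)$ if $\mu_k/\nu_k$ is finite-valued and \eqref{match} holds for some $L$ and all $k$.

\begin{theorem}\label{T:eq}
For arithmetic sets $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A\simeq B$;
\item $A\hookrightarrow B$ and $B\hookrightarrow A$;
\item there are matching constants $\kappa_-$ and $\kappa_+$ with $\kappa_-\leq1\leq\kappa_+$.
\end{enumerate}
\end{theorem}

As an application, let $A=A_1\times\cdots\times A_m$, where each $A_i$ is a dust-like self-similar set of positive dimension $s_i$ with commensurable ratios. Let $r_i<1$ generate the multiplicative group generated by the ratios of $A_i$, and put $p_i=r_i^{s_i}$. Define
\[
R(A)=\Z[p_1,\dots,p_m]\subset\R,\qquad
\Delta(A)=\sum_{i=1}^m\frac1{\log r_i}\otimes\log p_i\in\R\otimes_\Q\R .
\]
Multiplying the two tensor factors turns $\Delta(A)$ into $\dim_HA$. Thus $\Delta$ refines the dimension, in a form reminiscent of the Dehn invariant.

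\begin{corollary}\label{C:prod}
Let $A$ and $B$ be two such products, with any numbers of factors. Then $A\simeq B$ if and only if $\Delta(A)=\Delta(B)$ and $R(A)=R(B)$. Moreover, $A\hookrightarrow B$ if and only if $\dim_HA<\dim_HB$ or $A\simeq B$.
\end{corollary}

With one factor on each side, the equivalence criterion is that of Xi and Xiong \cite{XX}.

\subsection{Optimal quasi-Lipschitz equivalence}

Here no arithmetic assumption is made. Every homogeneous set satisfies the decay hypothesis below for some $s>0$, and an $s$-regular set satisfies it with its own dimension.

\begin{theorem}\label{T:log}
Suppose that $\mu_k\asymp\nu_k$ and that $\mu_{k+n}\leq C2^{-sn}\mu_k$ for all $k,n\geq0$. For every $\theta>1/s$ there are a bijection $f\colon A\to B$ and a constant $K$ such that, for all $x\neq y$,
\begin{equation}\label{logmod}
K^{-1}\Lambda^{-\theta}\leq\frac{\dd(f(x),f(y))}{\dd(x,y)}\leq K\Lambda^{\theta},
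\qquad\text{where }\Lambda=\log\Big(2+\frac1{\dd(x,y)}\Big).
\end{equation}
For every $s>0$ there are two strongly separated $s$-regular Moran sets such that no map from the first into the second satisfies the lower bound in \eqref{logmod} with $\theta=1/s$.
\end{theorem}

The quasi-Lipschitz theorems of \cite{Xi,WX,LLWX} state that the distortion at distance $r$ is $r^{-o(1)}$.

\subsection{Results on Moran sets}

For a strongly separated Moran set $E$, let $N_k=n_1\cdots n_j$, where $j\geq0$ is least with $c_1\cdots c_j\leq2^{-k}$. Define $N_k'$ in the same way for a second such set $F$. Then $\mu_k=1/N_k$ and $M_k(E)=N_k^{-1}\Z$, so \eqref{match} becomes
\begin{equation}\label{div}
\frac{\kappa N'_{k+L}}{N_k}\in\Z,\qquad\frac{N_{k+L}}{\kappa N'_k}\in\Z .
\end{equation}

\begin{corollary}\label{C:moran}
We have $E\simeq F$ if and only if there are $L$ and $\kappa>0$ such that \eqref{div} holds for all $k$, and either $\kappa=1$ or some prime divides all the integers $N_{k+L}/N_k$.
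\end{corollary}

\begin{example}
Let $E,F\subset[0,1]$ be strongly separated Moran sets with all ratios equal to $1/8$ and with branching numbers $n_j$ and $n_j'$. Take $(n_j,n_j')=(2,2)$, except that for $i\geq1$ this pair is $(3,2)$ at $j=(2i)^2$ and $(3,5)$ at $j=(2i+1)^2$. Then \eqref{growth} holds with $\varepsilon=0$, and $N_k'/N_k\to\infty$. Nevertheless $E\not\hookrightarrow F$.

Indeed, let $\kappa_k$ be as in Theorem \ref{T:emb} and put $a_k=\kappa_kN_k'/N_k$. On a run of pairs $(2,2)$ the sequence $a_k$ is non-increasing. Being finite-valued, it is constant on a long part of each long run, and there \eqref{div} makes it a power of $2$. From one run to the next, this power is multiplied alternately by at most $2/3$ and at most $5/3$, hence by at most $1/2$ and at most $1$. So it tends to zero, contradicting \textup{(i)}.

Now move the pair $(3,5)$ to $j=(2i)^2+1$. This changes $N_k$ and $N_k'$ by bounded factors only. The sequence $\kappa_k=\min_{i\leq k}N_i/N_i'$ satisfies Theorem \ref{T:emb} with $L=3$, so now $E\hookrightarrow F$.
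\end{example}

\begin{example}
Let $E$ be strongly separated, with $n_j$ equal to $2$ and $3$ on alternate runs whose lengths tend to infinity, and with $c_j=n_j^{-1/s}$, $0<s<1$. Then $E$ is $s$-regular, and the only matching constant for $(E,E)$ is $1$. The sequence which Section \ref{S:nec} attaches to a bilipschitz embedding $E\to E$ is therefore identically $1$. It follows that every such embedding is onto.
\end{example}

\medskip

The closest earlier classifications concern sets generated by one fixed rule: self-similar sets \cite{FM,Co,RRW,XX}, and carpets with uniform fibres \cite{YZ}. The work \cite{XX} also treats the open set condition, and it is the source of the idea that groups of measures can be complete invariants. For dust-like self-similar sets, an embedding in equal dimension implies equivalence \cite{DWXX}; see also \cite{LM}. Embeddings under a strict dimension gap were recently extended to non-homogeneous spaces in \cite{EG}. None of these results covers the range between the two forms of \eqref{growth} for general Moran sets.

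Our necessity proof is a version, for embeddings and for finite ranges of scales, of the measure-preserving property in \cite{CP,FM}. Lemma \ref{L:sum} is a quantitative form of the property defining Akin's good measures \cite{Ak}. Concentrating a defect of mass at one point, as in Section \ref{S:eq}, is a device familiar from \cite{Co,DWXX}. Our exact criteria do not cover all homogeneous sets. In particular, they do not classify pairs of self-similar sets which both have non-commensurable ratios.

Section 2 contains preliminaries and the proof of Proposition \ref{P:ex}. In Section 3 we construct subsets of prescribed measure at bounded depth. Sections 4 and 5 treat embedding and equivalence, and Section 6 proves Theorem \ref{T:log}.

\section{Towers and arithmetic sets}

\subsection{Basic facts}

The letter $C$ denotes constants which do not depend on the level and may change from line to line. A \emph{$k$-set} is a union of cells of level $k$.

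A cell of level $k$ lies between two balls of radii comparable to $2^{-k}$, centered at any of its points. Definition \ref{D:hom} therefore gives, for some $s>0$,
\begin{equation}\label{basic}
\mu(Q)\geq C^{-1}\mu_k\ \ (Q\in\PP_k),\qquad\mu_{k+1}\geq C^{-1}\mu_k,\qquad\mu_{k+n}\leq C2^{-sn}\mu_k .
\end{equation}
In particular, for fixed $n$, a cell has boundedly many subcells $n$ levels below it.

Suppose that (A1) holds. Then $\mu_k/\mu_{k+1}$ is finite-valued, since it is a sum of boundedly many numbers $\mu(Q)/\mu_{k+1}$ with $Q\in\PP_{k+1}$. Fix $n$ and divide all measures by $\mu_k$. There are then only finitely many possibilities for the set of measures of cells of level $k+n$, for the group they generate, and for the list of measures of the subcells of level $k+n$ of a cell of level $k$. All uniformity statements below come from this observation. For example, if (A2) also holds, then for all $Q,Q'\in\PP_k$ we can write
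\begin{equation}\label{coef}
\mu(Q')=\sum_Rn_R\,\mu(R),\qquad n_R\in\Z,\quad|n_R|\leq C,
\end{equation}
where $R$ runs over the cells of level $k+\ell$ inside $Q$.

\begin{lemma}\label{L:round}
Let the cells of a $k$-set $X$ be listed in some order, and let $t_1,\dots,t_r\geq0$ have sum at most $\mu(X)$. Then there are disjoint consecutive blocks $X_1,\dots,X_r$ of cells with $|\mu(X_i)-t_i|\leq\mu_k$. We have $X_i=\varnothing$ if $t_i=0$, and the blocks cover $X$ if $\sum t_i=\mu(X)$.
\end{lemma}

\begin{proof}
Lay out the cells as consecutive intervals in $[0,\mu(X))$, with lengths equal to their measures. Put a cell in $X_i$ if its left endpoint belongs to $[t_1+\dots+t_{i-1},\,t_1+\dots+t_i)$.
\end{proof}

Let $X\subset A$ and $Y\subset B$ be nonempty and compact. To \emph{split} $(X,Y)$ is to replace it by finitely many pairs $(X_i,Y_i)$ of nonempty compact sets, where the $X_i$ partition $X$ and the $Y_i$ are disjoint subsets of $Y$. The splitting is \emph{full} if the $Y_i$ cover $Y$.

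\begin{lemma}\label{L:glue}
Let $\mathcal F_0=\{(X_0,Y_0)\}$, and obtain $\mathcal F_{j+1}$ by splitting every pair of $\mathcal F_j$. Suppose that all sets in $\mathcal F_j$ have diameter at most $D_j$, where $D_j\to0$. Suppose also that distinct first sets in $\mathcal F_j$, and distinct second sets, are at distance at least $d_j>0$.

Then there is a map $f\colon X_0\to Y_0$ with $f(X)\subset Y$ for all these pairs. If $x,y$ are first separated by $\mathcal F_j$, then $\dd(x,y)$ and $\dd(f(x),f(y))$ both belong to $[d_j,D_{j-1}]$. If all splittings are full, then $f$ is onto.
\end{lemma}

\begin{proof}
Each $x\in X_0$ determines a nested sequence of pairs. Let $f(x)$ be the common point of their second sets. The estimates are immediate. If the splittings are full, then each point of $Y_0$ also determines a nested sequence of pairs, and the common point of their first sets is a preimage.
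\end{proof}

\subsection{Proof of Proposition \ref{P:ex}}\label{S:ex}

For a strongly separated Moran set, take as cells of level $k$ the parts lying in the basic sets of order $j$, where $j$ is least with $c_1\cdots c_j\leq2^{-k}$. They all have measure $1/N_k$, which gives (A1) and (A2).

For a uniformly disconnected Moran set, take the chain components. Let $j$ be the least order whose basic sets have diameter at most $2^{-k}$. The points coded by a given word of length $j$ lie in one cell. Hence the measure of a cell is an integer multiple of $(n_1\cdots n_j)^{-1}$. This integer is bounded by \cite[Lemma 3]{LLWX}, which says that balls of radius $2^{-k}$ have measure comparable to $(n_1\cdots n_j)^{-1}$. So (A1) holds.

For any dust-like self-similar set, take as cells of level $k$ the maximal cylinders of ratio at most $2^{-k}$. Suppose that the ratios are $r^{e_1},\dots,r^{e_n}$, where the positive integers $e_i$ have greatest common divisor $1$ and maximum $e$. Let $p=r^s$, where $s$ is the dimension, and let $j(k)=\lceil k\log2/\log(1/r)\rceil$. The cells of level $k$ have measures $p^h$ with $j(k)\leq h<j(k)+e$. This gives (A1).

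Since $\sum p^{e_i}=1$, the ring $\mathcal O=\Z[1/p]$ is generated as a group by $1,p^{-1},\dots,p^{1-e}$. Thus $M_k\subset p^{j(k)+e}\mathcal O$. There is $b$ such that every integer $h\geq b$ is a sum of numbers $e_i$. Hence a cell of level $k$ contains cylinders of every measure $p^h$ with $h\geq j(k)+e+b$. Those with $h\leq j(k+\ell)$ are $(k+\ell)$-sets. If $\ell$ is a large constant, their measures generate $p^{j(k+\ell)}\mathcal O$, which contains $M_k$. This gives (A2). Applied to the whole set, the same argument shows that
\begin{equation}\label{sandwich}
p^{j(k)}\mathcal O\subset M_k\subset p^{j(k)+e}\mathcal O\qquad\text{for large }k.
\end{equation}

For products, use the maximum metric, the product measure and the product tower. Measures of cells multiply, so (A1) and (A2) are inherited. A bilipschitz map transports the measure and the tower, and it preserves homogeneity \cite[Lemma 4]{LLWX}. \qed

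\section{Subsets of prescribed measure}

In this section $A$ is arithmetic and $M_k=M_k(A)$. An element of $M_k$ may be small as a real number and still require many generators. To control this we work in $W=\R\otimes_\Q\R$, regarded as a real vector space through the first factor. Put $[t]=1\otimes t$, and let $\mathrm{ev}\colon W\to\R$ be the linear map $a\otimes t\mapsto at$. The image $[M_k]$ is a lattice in its real span. We shall use the following fact.

\begin{itemize}
\item[($*$)] If $t\in M_k$ and $[t]=\sum_{Q\in\PP_k}a_Q[\mu(Q)]$ with $a_Q\in\R$, then $t$ is a signed sum of at most $C+\sum|a_Q|$ measures of cells of level $k$.
\end{itemize}

To see this, collect the boundedly many distinct measures and round their coefficients towards zero. The remainder is an element of $M_k$ which is a combination of these measures with coefficients in $[-1,1]$. After division by $\mu_k$, there are only finitely many such elements and generating sets. So the remainder is a signed sum of boundedly many generators.

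For a cell $Q$ let $z(Q)=\mu(Q)^{-1}[\mu(Q)]$, so that $\mathrm{ev}\,z(Q)=1$. Let $Z_k$ be the convex hull of $\{z(Q):Q\in\PP_k\}$, and let $G_k=Z_k-Z_k$. The next lemma replaces the Perron--Frobenius theorem.

\begin{lemma}\label{L:exp}
There is $\beta>1$ such that $\beta G_k\subset G_{k+\ell}$ for all $k$.
\end{lemma}

\begin{proof}
Let $Q,Q'\in\PP_k$, and let $R$ run over the cells of level $k+\ell$ in $Q$. We have $z(Q)=\sum a_Rz(R)$, where the numbers $a_R=\mu(R)/\mu(Q)$ are bounded below and have sum $1$. By \eqref{coef}, $z(Q')=\sum b_Rz(R)$, where the $b_R$ are bounded and have sum $1$. Hence, for a uniform $\epsilon>0$,
\[
z(Q)+\epsilon\big(z(Q)-z(Q')\big)\in Z_{k+\ell}.
\]
Interchange $Q$ and $Q'$ and subtract. This gives $(1+2\epsilon)(z(Q)-z(Q'))\in G_{k+\ell}$. The differences $z(Q)-z(Q')$ have convex hull $G_k$.
\end{proof}

\begin{lemma}\label{L:sum}
For every finite set $\Xi\subset\R$ and every $r\geq1$, there is $n$ with the following property. Let $X$ be a $k$-set, and let $t_1,\dots,t_r\in M_k$ be nonnegative with sum at most $\mu(X)$. Suppose that $\mu(X)/\mu_k$ and all $t_i/\mu_k$ belong to $\Xi$. Then $X$ contains disjoint $(k+n)$-sets of measures $t_1,\dots,t_r$.
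\end{lemma}

\begin{proof}
It suffices to treat $r=1$. Indeed, after one set is removed, the remaining data are again finite-valued relative to the new level. So let $t=t_1$. We may assume $0<t<\mu(X)$. Then $\vartheta=t/\mu(X)$ is bounded away from $0$ and $1$. Constants in this proof may depend on $\Xi$.

\textbf{Step 1.} The set $X$ has boundedly many cells, and $t$ is a signed sum of boundedly many measures of cells of level $k$. Hence $\xi=\vartheta[\mu(X)]-[t]$ can be written as
\[
\xi=\sum_{Q\in\PP_k}b_Qz(Q),\qquad\sum|b_Q|\leq C\mu_k,\qquad\sum b_Q=\mathrm{ev}\,\xi=0 .
\]
Thus $\xi\in C\mu_kG_k$. Put $m=k+j\ell$ and $S=\mu_k/\mu_m$. By \eqref{basic}, $S\to\infty$ as $j\to\infty$, uniformly in $k$. Lemma \ref{L:exp} gives $\xi\in C\beta^{-j}\mu_kG_m$. Therefore
\begin{equation}\label{small}
\xi=\sum_{R\in\PP_m}a_R[\mu(R)]\qquad\text{with}\quad\sum|a_R|\leq C\beta^{-j}S.
\end{equation}

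\textbf{Step 2.} The \emph{pattern} of a cell of level $m$ is the multiset of measures of its subcells of level $m+\ell$. The number of patterns at each level is bounded. For each pattern, occurring $h$ times in $X$, select $\lfloor\vartheta h\rfloor$ of these cells. Let $Y$ be the union of the selected cells.

Then $[\mu(Y)]-\vartheta[\mu(X)]$ is a combination of boundedly many vectors $[\mu(R)]$, $R\in\PP_m$, with coefficients in $[-1,0]$. By \eqref{small} and ($*$), the error $t-\mu(Y)\in M_m$ is a signed sum of at most $C(1+\beta^{-j}S)$ measures of cells of level $m$.

\textbf{Step 3.} The set $X$ has at least $S/C$ cells of level $m$. For large $j$, its most frequent pattern $\{w_1,\dots,w_u\}$ therefore occurs at least $S/C$ times in $Y$ and at least $S/C$ times in $X\setminus Y$. By \eqref{coef},
\[
t-\mu(Y)=\sum_{i=1}^uh_iw_i,\qquad h_i\in\Z,\quad|h_i|\leq C(1+\beta^{-j}S).
\]
Fix $j$, independently of $k$, so large that each $|h_i|$ is smaller than both numbers of occurrences. If $h_i>0$, add to $Y$ the $i$-th subcell of $h_i$ cells of this pattern in $X\setminus Y$. If $h_i<0$, remove the $i$-th subcell from $|h_i|$ cells of this pattern in $Y$. The result is an $(m+\ell)$-set of measure $t$.
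\end{proof}

\section{Bilipschitz embedding of arithmetic sets}

\subsection{Proof of the embedding theorem: necessity}\label{S:nec}

Let $f\colon A\to B$ be a bilipschitz embedding. For a large constant $q$ and a cell $Q$ of level $k$ in $A$, let $H(Q)$ be the union of the cells of level $k+q$ in $B$ which meet $f(Q)$. We choose $q$ so that:
\begin{itemize}
\item the sets $H(Q)$, $Q\in\PP_k$, are pairwise disjoint;
\item each of them lies in one cell of level $k-q$, a cell of negative level being the whole set.
\end{itemize}
Thus $H(Q)$ consists of boundedly many cells. Clearly $H(Q')\subset H(Q)$ when $Q'$ is a subcell of $Q$. Put
\[
g(Q)=\frac{\nu(H(Q))}{\mu(Q)},\qquad\kappa_k=\min_{Q\in\PP_k}g(Q).
\]
Then $\kappa_0\leq1$, and (i) follows from (A1). If $Q\in\PP_k$ and $Q'$ runs over its subcells of some level $m\geq k$, then
\begin{equation}\label{super}
\sum_{Q'}g(Q')\mu(Q')=\sum_{Q'}\nu(H(Q'))\leq\nu(H(Q))=g(Q)\mu(Q).
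\end{equation}
Taking for $Q$ a minimizer of $g$, we get $\kappa_m\leq\kappa_k$.

Let $\ell$ satisfy (A2) for both sets, and put $L=\ell+2q$. Suppose that $\kappa_k=\kappa_{k+L}$, and let $Q\in\PP_k$ be a minimizer. For each $m\in[k,k+L]$, equality holds in \eqref{super}. Hence $g(Q')=\kappa_k$ for all subcells $Q'$ of level $m$, and the sets $H(Q')$ partition $H(Q)$.

First take $m=k+\ell$. We have $\kappa_k\mu(Q')=\nu(H(Q'))\in M_{k+L}(B)$. By (A2) for $Q$, this gives $\kappa_kM_k(A)\subset M_{k+L}(B)$.

Next take $m=k+L$. Each $H(Q')$ lies in one cell of level $k+q+\ell$. So every cell $R\subset H(Q)$ of that level is a disjoint union of sets $H(Q')$, and $\nu(R)\in\kappa_kM_{k+L}(A)$. Apply (A2) to a cell of level $k+q$ in $H(Q)$. We obtain $M_k(B)\subset M_{k+q}(B)\subset\kappa_kM_{k+L}(A)$. This proves (ii). \qed

\subsection{Proof of the embedding theorem: sufficiency}\label{S:suf}

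Let $(\kappa_k)$ be a positive non-increasing sequence satisfying (i) and (ii). The inequality $\kappa_0\leq1$ is used only at the end. By (i), $\kappa_{k+1}/\kappa_k$ is finite-valued. So there is $\eta>0$ such that
\begin{equation}\label{drop}
\kappa_m<\kappa_k\quad\Longrightarrow\quad(1+2\eta)\kappa_m\leq\kappa_k .
\end{equation}

A \emph{$k$-pair} is a pair of nonempty $k$-sets $X\subset A$, $Y\subset B$ with $\kappa_k\mu(X)\leq\nu(Y)$. It is \emph{exact} if equality holds. Its \emph{size} is the larger of the numbers of cells of level $k$ in $X$ and in $Y$.

\begin{lemma}\label{L:small}
There is $N_*$ with the following properties.
\begin{enumerate}
\item Every exact $k$-pair splits fully into exact $k$-pairs of size at most $N_*$.
\item Every $k$-pair with $\nu(Y)\geq(1+\eta)\kappa_k\mu(X)+\nu_k$ splits into $k$-pairs of size at most $N_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
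(1) Let $x_v$ and $y_w$ count the cells of measure $v$ in $X$ and of measure $w$ in $Y$. Exactness is the equation $\sum_vx_v\kappa_kv=\sum_wy_ww$. After division by $\nu_k$, only finitely many such equations occur. By Dickson's lemma, each has finitely many coordinatewise minimal nonzero solutions in nonnegative integers. Every solution is a sum of minimal ones.

(2) By (i) and \eqref{basic}, there is $N_0$ such that $\nu_k\leq\eta\kappa_k\mu(X')$ for every union $X'$ of $N_0$ cells of level $k$. Divide $X$ into groups of $N_0$ cells, of which one may be smaller. To each group $X'$, assign unused cells of $Y$ until their measure first reaches $\kappa_k\mu(X')$. This takes boundedly many cells, of total measure at most $\kappa_k\mu(X')+\nu_k$. Altogether we need at most $(1+\eta)\kappa_k\mu(X)+\nu_k$, so the cells of $Y$ suffice.
\end{proof}

The bound $N_*$ does not depend on how far a pair has been subdivided. This allows us to choose the depth of the next step after $N_*$.

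\begin{lemma}\label{L:step}
For every $N\geq N_*$ there is $T$ with the following property. Every $k$-pair of size at most $N$ splits into $(k+T)$-pairs of size at most $N$, in each of which both sets lie in single cells of level $k$. If the given pair is exact and $\kappa_{k+T}=\kappa_k$, then the splitting is full and the new pairs are exact.
\end{lemma}

\begin{proof}
Let $X_i$ and $Y_j$ be the cells of level $k$ in the pair. Starting from $0$, lay out consecutive intervals of lengths $\kappa_k\mu(X_i)$. Starting from $0$ again, lay out consecutive intervals of lengths $\nu(Y_j)$. Let $t_{ij}$ be the length of the intersection of the $i$-th interval of the first family with the $j$-th interval of the second. Then
\[
\sum_jt_{ij}=\kappa_k\mu(X_i),\qquad\sum_it_{ij}\leq\nu(Y_j),
\]
with equality in the second relation if the pair is exact. Each nonzero $t_{ij}$ is a difference of two endpoints. Hence $t_{ij}/\nu_k$ is finite-valued and, when nonzero, bounded below by a positive constant depending on $N$. We keep only the nonzero $t_{ij}$. Put $k'=k+T$, where $T\geq L$.

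\emph{Case 1: $\kappa_{k'}=\kappa_k$.} By (ii), each $t_{ij}$ belongs to both $M_{k+L}(B)$ and $\kappa_kM_{k+L}(A)$. Apply Lemma \ref{L:sum} at level $k+L$ in both sets. If $T$ is large in terms of $N$, we obtain disjoint $k'$-sets $X_{ij}\subset X_i$ and disjoint $k'$-sets $Y_{ij}\subset Y_j$ with
\[
\kappa_k\mu(X_{ij})=\nu(Y_{ij})=t_{ij}.
\]
Since cells have positive measure, the $X_{ij}$ cover $X$. If the pair is exact, the $Y_{ij}$ also cover $Y$. Now apply Lemma \ref{L:small}(1) to each $(X_{ij},Y_{ij})$.

\emph{Case 2: $\kappa_{k'}<\kappa_k$.} Lemma \ref{L:round} gives $k'$-sets $X_{ij}$ which partition $X_i$, and disjoint $k'$-sets $Y_{ij}\subset Y_j$, with
\[
|\mu(X_{ij})-t_{ij}/\kappa_k|\leq\mu_{k'},\qquad|\nu(Y_{ij})-t_{ij}|\leq\nu_{k'} .
\]
By (i) and \eqref{basic}, both $\kappa_k\mu_{k'}/\nu_k$ and $\nu_{k'}/\nu_k$ tend to $0$ uniformly as $T\to\infty$. For large $T$ all these sets are therefore nonempty, and \eqref{drop} gives
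\[
(1+\eta)\kappa_{k'}\mu(X_{ij})+\nu_{k'}
\leq\frac{1+\eta}{1+2\eta}\,t_{ij}+\kappa_k\mu_{k'}+\nu_{k'}
\leq t_{ij}-\nu_{k'}\leq\nu(Y_{ij}).
\]
Now apply Lemma \ref{L:small}(2) to each $(X_{ij},Y_{ij})$.
\end{proof}

If $\kappa_0\leq1$, then $(A,B)$ is a $0$-pair of size $1$. Iterate Lemma \ref{L:step} and apply Lemma \ref{L:glue}, with $D_j=C2^{-(j-1)T}$ and $d_j=C^{-1}2^{-jT}$. The ratios $D_{j-1}/d_j$ are bounded, so we obtain a bilipschitz embedding. This completes the proof of Theorem \ref{T:emb}. \qed

\medskip

The same iteration gives the following uniform statement.

\begin{lemma}\label{L:exact}
Let $\kappa$ be a matching constant for the arithmetic sets $A,B$, and let $b\geq1$. There is $K$ such that any nonempty $k$-sets $X\subset A$ and $Y\subset B$ with $\nu(Y)=\kappa\mu(X)$ and $|X|,|Y|\leq b2^{-k}$ are related by a $K$-bilipschitz bijection.
\end{lemma}

\begin{proof}
Take $\kappa_k\equiv\kappa$. The pair $(X,Y)$ is exact, and its size is bounded in terms of $b$. All splittings from Lemma \ref{L:step} are full. So Lemma \ref{L:glue} gives a bijection, and the ratios $D_{j-1}/d_j$ are bounded independently of $k$.
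\end{proof}

\subsection{Non-commensurable ratios}

\begin{proof}[Proof of Theorem \ref{T:non}]
Sufficiency is \cite[Theorem 2]{LLWX}. For necessity, use the cylinder tower on the self-similar set, and define $H$ and $g$ as in Section \ref{S:nec}. For fixed $L$, the ratios $g(Q')/g(Q)$, where $Q'$ is a subcell of $Q$ lying $L$ levels below it, are finite-valued. On the self-similar side this holds because all cylinders involved lie at bounded depth below one cylinder.

Suppose that $g(Q')\geq g(Q)$ for all such subcells of some $Q\in\PP_k$. By \eqref{super}, all $g(Q')$ equal $g(Q)$, and the sets $H(Q')$ partition $H(Q)$.

If $B$ satisfies (A1), the number of distinct values of $\mu(Q')=\nu(H(Q'))/g(Q)$ is bounded independently of $L$. If $A$ satisfies (A1) and $L\geq2q$, then each cell $R\subset H(Q)$ of level $k+L-q$ is a union of boundedly many sets $H(Q')$. So the number of distinct values of $\nu(R)$ is bounded independently of $L$.

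On the other hand, let the letters $1$ and $2$ of the self-similar set have multiplicatively independent ratios. Following the words $1^a2^b$ from any cell, we find that the number of distinct measures of its subcells $n$ levels below tends to infinity with $n$, uniformly in the cell. For large $L$ this is a contradiction.

Fix such an $L$. Every cell $Q$ then has a subcell $Q'$, $L$ levels below it, with $g(Q')<g(Q)$. By finite-valuedness, $g(Q')\leq(1-\epsilon)g(Q)$ for a fixed $\epsilon>0$. Iterating this and using $g(Q)\asymp\nu_k/\mu_k$ for $Q\in\PP_k$, we get \eqref{growth} with a positive exponent.
\end{proof}

\section{Bilipschitz equivalence of arithmetic sets}\label{S:eq}

\subsection{Proof of the equivalence theorem}

The implication (1)$\Rightarrow$(2) is trivial.

Assume (2), and let $(\kappa_k)$ and $(\kappa_k')$ be the sequences which Theorem \ref{T:emb} gives for the two embeddings. Their product is finite-valued and non-increasing, so both are eventually constant. Thus $\mu_k/\nu_k$ is finite-valued, and \eqref{match} holds for large $k$ with $\kappa=\lim\kappa_k$ and with $\kappa=1/\lim\kappa'_k$. Since the groups increase with $k$, it holds for all $k$ after enlarging $L$. This proves (3).

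Assume (3). If $\kappa_-$ or $\kappa_+$ equals $1$, then Lemma \ref{L:exact} gives $A\simeq B$. So suppose that $\kappa_-<1<\kappa_+$. Put $\delta=\kappa_+-\kappa_-$, and let $L$ serve for both constants.

The groups $M_m(A)$ increase and have boundedly many generators. For large $m$ they therefore span a fixed finite-dimensional rational space $U$. Likewise the $M_m(B)$ span a space $U'$. We have $\kappa_\pm U=U'$. Hence $\delta U\subset U'$, and equality follows by comparing dimensions. After division by $\nu_m$, only finitely many pairs $(M_m(B),\delta M_m(A))$ occur. So there is an integer $D\geq1$ with
\begin{equation}\label{index}
D\,M_m(B)\subset\delta M_m(A)\qquad\text{for all large }m.
\end{equation}

Call a pair of nonempty $k$-sets \emph{balanced} if $\kappa_-<\nu(Y)/\mu(X)<\kappa_+$. Its size is defined as before.

\begin{claim}
There are $N,T,T'$, with $T\leq T'$, such that every balanced pair of $k$-sets of size at most $N$ splits fully into three pairs $(X',Y')$, $(X^-,Y^-)$, $(X^+,Y^+)$ with the following properties.
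\begin{itemize}
\item The pair $(X',Y')$ is a balanced pair of $(k+T)$-sets of size at most $N$, and each of $X',Y'$ lies in one cell of level $k$.
\item The sets $X^\pm,Y^\pm$ are $(k+T')$-sets with $\nu(Y^\pm)=\kappa_\pm\mu(X^\pm)$.
\end{itemize}
\end{claim}

\begin{proof}
Let $m$ be a level with $m-k$ large, to be fixed below. Put $e=\nu(Y)-\kappa_-\mu(X)$, which belongs to $M_m(B)$. Choose a constant $N_1$ such that every union $X'$ of $N_1$ cells of level $m-L$ satisfies
\[
D\nu_m<\min(1-\kappa_-,\kappa_+-1)\,\mu(X').
\]
Take such an $X'$ inside one cell of level $k$ of $X$. Then $\kappa_-\mu(X')\in M_m(B)$.

For each of the finitely many groups $M_m(B)/\nu_m$, fix representatives of the cosets of its multiple by $D$. Adding an integer multiple of $D\nu_m$ to a representative, we find $\tau\in M_m(B)$ with
\[
\tau\equiv e+\kappa_-\mu(X')\pmod{D\,M_m(B)},\qquad|\tau-\mu(X')|\leq D\nu_m .
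\]
The number $\tau/\nu_m$ belongs to a finite set which is independent of $m-k$ and of $(X,Y)$.

Inside one cell of level $k$ of $Y$, take boundedly many cells of level $m$ with total measure at least $\tau$. By Lemma \ref{L:sum}, they contain an $(m+n)$-set $Y'$ of measure $\tau$. Here $n$ is independent of $m-k$ and of $(X,Y)$. The pair $(X',Y')$ is balanced, and its size at level $m+n$ is at most a constant $N$ with the same independence. This defines $N$.

Now let $(X,Y)$ have size at most $N$. The ratio $\nu(Y)/\mu(X)$ is finite-valued, so it stays away from $\kappa_\pm$. Fix $m-k$ so large that the choices above are possible, that \eqref{index} applies, and that
\begin{equation}\label{rest}
\kappa_-<\frac{\nu(Y\setminus Y')}{\mu(X\setminus X')}<\kappa_+ .
\end{equation}
Put $T=m+n-k$. By the choice of $\tau$ and by \eqref{index}, the number
\[
t=\frac{\nu(Y\setminus Y')-\kappa_-\mu(X\setminus X')}{\delta}=\frac{e-\tau+\kappa_-\mu(X')}{\delta}
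\]
belongs to $M_m(A)$. By \eqref{rest}, $0<t<\mu(X\setminus X')$. Moreover,
\[
\nu(Y\setminus Y')=\kappa_+t+\kappa_-\big(\mu(X\setminus X')-t\big).
\]
Since $T$ is now fixed, $t/\nu_k$ is finite-valued. Lemma \ref{L:sum}, applied at level $k+T+L$, gives sets $X^+\subset X\setminus X'$ and $Y^+\subset Y\setminus Y'$ of bounded depth, with measures $t$ and $\kappa_+t$. Let $X^-$ and $Y^-$ be what remains.
\end{proof}

Start from the balanced pair $(X_0,Y_0)=(A,B)$, and let $(X_{j+1},Y_{j+1})=(X_j',Y_j')$. The sets $X_j$ and $Y_j$ have diameter at most $C2^{-jT}$, so they shrink to points $x_\infty$ and $y_\infty$. Lemma \ref{L:exact} gives $K$-bilipschitz bijections $X_j^\pm\to Y_j^\pm$, with $K$ independent of $j$. Together with $x_\infty\mapsto y_\infty$, they define a bijection $f\colon A\to B$.

Suppose that $x\neq y$ do not lie in a common piece $X_j^\pm$. Then, for some $j$, they lie in two different sets among $X_j^-$, $X_j^+$, $X_{j+1}$. These are disjoint $(jT+T')$-sets inside $X_j$, so $\dd(x,y)\asymp2^{-jT}$. In the same way, $\dd(f(x),f(y))\asymp2^{-jT}$. Hence $f$ is bilipschitz, and Theorem \ref{T:eq} is proved. \qed

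\subsection{Moran sets and products}

\begin{proof}[Proof of Corollary \ref{C:moran}]
The two numbers in \eqref{div} have bounded product. If both are integers for all $k$, then $N_k'/N_k$ is finite-valued. So the matching constants are exactly the numbers $\kappa$ which satisfy \eqref{div} for some $L$ and all $k$.

Suppose that a prime $p$ divides every $N_{k+L}/N_k$. If $\kappa$ is a matching constant, then so are $\kappa p$ and $\kappa/p$, with a larger $L$. There are then matching constants on both sides of $1$.

Conversely, suppose that $\kappa\neq\tilde\kappa$ are matching constants with a common $L$. By \eqref{div}, the numbers $(\kappa/\tilde\kappa)^{\pm1}N_{k+2L}/N_k$ are integers. So each prime occurring in the rational number $\kappa/\tilde\kappa$ divides every $N_{k+2L}/N_k$. The corollary now follows from Theorem \ref{T:eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:prod}]
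Use the notation of Section \ref{S:ex} for each factor. Put
\[
\pi_k=\prod_ip_i^{\,j_i(k)},\qquad\mathcal O=\Z[1/p_1,\dots,1/p_m],
\]
and let primes denote the corresponding objects for $B$. The ratio $\mu_k/\pi_k$ is finite-valued. By \eqref{sandwich},
\begin{equation}\label{prod}
\pi_k\mathcal O\subset M_k(A)\subset\pi_{k+C}\mathcal O\qquad\text{for large }k .
\end{equation}
Since $1/p_i\in\Z[p_i]$, it follows that $\bigcup_kM_k(A)=R(A)$.

The vectors $[\log(\pi_k/\pi_k')]$ lie in a lattice in a finite-dimensional subspace of $W$, and they equal $-k\log2\cdot(\Delta(A)-\Delta(B))+O(1)$. Hence $\mu_k/\nu_k$ is finite-valued if and only if $\Delta(A)=\Delta(B)$.

If there is a matching constant $\kappa$, then $\Delta(A)=\Delta(B)$ and $\kappa R(A)=R(B)$. The latter implies $R(A)=R(B)$, because each of these rings is recovered from any of its nonzero multiples $I$ as $\{x:xI\subset I\}$.

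Conversely, suppose that both invariants agree. The finitely many ratios $\pi_k/\pi_k'$ belong to $R(B)$, and $\mathcal O$ is a finitely generated subgroup of $R(B)$. So there is $h$ with $(\pi_k/\pi'_k)\mathcal O\subset\pi'_h\mathcal O'$ for all $k$. Since $\pi_k'\pi_h'\mathcal O'\subset\pi'_{k+h+C}\mathcal O'$, we get $M_k(A)\subset M_{k+L}(B)$ from \eqref{prod}. By symmetry, $1$ is a matching constant. Theorem \ref{T:eq} now gives the first assertion.

Both sets are Ahlfors--David regular. If $\dim_HA<\dim_HB$, then \eqref{growth} holds with some $\varepsilon>0$, so $A\hookrightarrow B$. Suppose that $A\hookrightarrow B$ and that the dimensions are equal. Then $\mu_k\asymp\nu_k$, so the sequence in Theorem \ref{T:emb} is bounded below. By \eqref{drop} it is eventually constant, and its limit is a matching constant. The invariants therefore agree, and $A\simeq B$.
\end{proof}

\section{Optimal quasi-Lipschitz equivalence}

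\subsection{Proof of Theorem \ref{T:log}: construction}

Order the children of each cell. This orders the cells of each level lexicographically. A \emph{$k$-segment} is a nonempty union of consecutive cells of level $k$.

Put $w_k=\max(\mu_k,\nu_k)$. Choose $C_1\geq1$ such that every cell of level $k$, in either set, has measure at least $w_k/C_1$. Fix $T$ with $8C_1w_{k+T}\leq w_k$ for all $k$. For an integer $b\geq T$, define
\[
m_j=jT+b+\lceil\theta\log_2(j+2)\rceil,\qquad\gamma_j=w_{m_j},
\]
\[
\lambda_0=2,\qquad\lambda_{j+1}=\lambda_j+\frac{12C_1\gamma_{j+1}}{w_{(j+1)T}} .
\]
We have $\gamma_j/w_{jT}\leq C2^{-sb}(j+2)^{-s\theta}$ and $s\theta>1$. So we may fix $b$ such that $\lambda_j\leq3$ for all $j$.

We construct families $\mathcal F_j$ of pairs $(X,Y)$ of $m_j$-segments satisfying
\begin{equation}\label{reserve}
\nu(Y)+\gamma_j\leq\lambda_j\mu(X),\qquad\mu(X)+\gamma_j\leq\lambda_j\nu(Y),
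\end{equation}
starting from $\mathcal F_0=\{(A,B)\}$. The additive reserve $\gamma_j$ pays for the rounding of very short segments. The increase of $\lambda_j$ pays for the long ones.

Let $(X,Y)\in\mathcal F_j$ with $j$ even. For odd $j$, interchange the roles of $A$ and $B$. Write $\gamma=\gamma_{j+1}$ and $\lambda=\lambda_{j+1}$. Let $X_1,\dots,X_r$ be the nonempty intersections of $X$ with the cells of level $(j+1)T$. Since $m_j\geq(j+1)T$, they are $m_j$-segments, and so $\mu(X_i)\geq\gamma_j/C_1\geq8\gamma$. Hence the intervals
\[
I_i=\Big[\frac{\mu(X_i)+4\gamma}{\lambda},\ \lambda\mu(X_i)-2\gamma\Big]
\]
are nonempty. All but two of the $X_i$ are whole cells, so $r\leq2+C_1\mu(X)/w_{(j+1)T}$. Consequently
\[
4r\gamma\leq\gamma_j+\tfrac13(\lambda-\lambda_j)\mu(X).
\]
Combining this with \eqref{reserve} and $\mu(X)\leq3\nu(Y)$, we get
\[
\frac{\mu(X)+4r\gamma}{\lambda}\leq\nu(Y)\leq\lambda\mu(X)-2r\gamma .
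\]
So we can choose $t_i\in I_i$ with $\sum t_i=\nu(Y)$. Lemma \ref{L:round} partitions $Y$ into blocks $Y_i$ of consecutive cells of level $m_{j+1}$ with $|\nu(Y_i)-t_i|\leq\gamma$. Then
\[
\nu(Y_i)+\gamma\leq\lambda\mu(X_i),\qquad\lambda\nu(Y_i)\geq\lambda t_i-3\gamma\geq\mu(X_i)+\gamma .
\]
Thus each $Y_i$ is nonempty, and the pairs $(X_i,Y_i)$ satisfy \eqref{reserve} at stage $j+1$. They define $\mathcal F_{j+1}$.

All splittings are full. Since the two sides are cut alternately, every set in $\mathcal F_j$ lies in a cell of level $(j-1)T$. Apply Lemma \ref{L:glue} with $D_j=C2^{-(j-1)T}$ and $d_j=C^{-1}2^{-m_j}$ to obtain a bijection $f$. If $x,y$ are first separated by $\mathcal F_j$, their distance is distorted by a factor of at most $D_{j-1}/d_j\leq C(j+2)^\theta$. Also $\dd(x,y)\leq D_{j-1}$, which gives $j+2\leq C\Lambda$. This proves \eqref{logmod}.

\subsection{Proof of Theorem \ref{T:log}: sharpness}

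In a Euclidean space of large dimension, let $A$ and $B$ be strongly separated Moran sets with $(n_j,c_j)\equiv(2,2^{-1/s})$ and $(n_j,c_j)\equiv(3,3^{-1/s})$ respectively. Both are $s$-regular. Suppose that $f\colon A\to B$ satisfies the lower bound in \eqref{logmod} with $\theta=1/s$.

For $k\geq1$, distinct basic pieces of order $k$ in $A$ have images at distance at least $C^{-1}(k2^k)^{-1/s}$. Let $m_k$ be the least integer with $3^{m_k}\geq C_2k2^k$. If $C_2$ is large, no basic piece of order $m_k$ in $B$ meets two of these images.

Let $a_k\geq1$ be the least number of pieces of order $m_k$ met by one image. Then $2^ka_k\leq3^{m_k}$ and $2a_{k+1}\leq3^{m_{k+1}-m_k}a_k$. So the sequence
\[
g_k=2^ka_k3^{-m_k}
\]
is non-increasing with values in $(0,1]$, and $a_k\leq3C_2k$.

If $g_k=g_{k+h}$, then $2^h$ divides $a_k$, and hence $h\leq\log_2(3C_2k)$. If $g_{k+1}<g_k$, then $g_k-g_{k+1}$ is a positive integer multiple of $2^k3^{-m_{k+1}}$, and so it is at least $1/(Ck)$. For large $i$, the range $2^i\leq k<2^{i+1}$ therefore contains at least $2^i/(Ci)$ drops, each of size at least $2^{-i}/C$. Since $\sum1/i$ diverges, this contradicts $g_k>0$. \qed

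\begin{thebibliography}{99}

\bibitem{Ak} E. Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem{Co} D. Cooper, Appendix to: B. Farb and L. Mosher, \emph{A rigidity theorem for the solvable Baumslag--Solitar groups}, Invent. Math. \textbf{131} (1998), 419--451.

\bibitem{CP} D. Cooper and T. Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

\bibitem{DWXX} J. Deng, Z.-Y. Wen, Y. Xiong and L.-F. Xi, \emph{Bilipschitz embedding of self-similar sets}, J. Anal. Math. \textbf{114} (2011), 63--97.

\bibitem{EG} S. Eriksson-Bique and M. Garg, \emph{On universal elements for doubling geodesic trees}, arXiv:2609.09110.

\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

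\bibitem{LM} M. Llorente and P. Mattila, \emph{Lipschitz equivalence of subsets of self-conformal sets}, Nonlinearity \textbf{23} (2010), 875--882.

\bibitem{LLWX} F. L\"u, M.-L. Lou, Z.-Y. Wen and L.-F. Xi, \emph{Bilipschitz embedding of homogeneous fractals}, arXiv preprint (2014).

\bibitem{MS} P. Mattila and P. Saaranen, \emph{Ahlfors--David regular sets and bilipschitz maps}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 487--502.

\bibitem{RRW} H. Rao, H.-J. Ruan and Y. Wang, \emph{Lipschitz equivalence of Cantor sets and algebraic properties of contraction ratios}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1109--1126.

\bibitem{WX} Q. Wang and L.-F. Xi, \emph{Quasi-Lipschitz equivalence of Ahlfors--David regular sets}, Nonlinearity \textbf{24} (2011), 941--950.

\bibitem{Xi} L.-F. Xi, \emph{Quasi-Lipschitz equivalence of fractals}, Israel J. Math. \textbf{160} (2007), 1--21.

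\bibitem{XX} L.-F. Xi and Y. Xiong, \emph{Lipschitz equivalence class, ideal class and the Gauss class number problem}, arXiv:1304.0103.

\bibitem{YZ} Y.-M. Yang and Y. Zhang, \emph{Lipschitz classification of Bedford--McMullen carpets with uniform horizontal fibers}, J. Math. Anal. Appl. \textbf{495} (2021).

\end{thebibliography}
\end{document}
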